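\documentclass[12pt,fleqn]{article}
\usepackage{amsmath,amssymb}
\newtheorem{Def}{Definition}[section]
\newtheorem{Thm}[Def]{Theorem}
\newtheorem{Pro}[Def]{Proposition}
\newtheorem{Lem}[Def]{Lemma}
\newtheorem{Cor}[Def]{Corollary}
\newtheorem{Exa}[Def]{Example}
\newtheorem{Rem}[Def]{Remark}
\newcommand{\Proo}{\noindent{\bf Proof}\\}
\newcommand{\Prooe}{\hfill $\Box$\medskip}
\newcommand{\eps}{\varepsilon}
\newcommand{\T}{\mathbb{T}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}

\begin{center}
{\LARGE\bf Quasipotentials characterised as\\[1ex]
balanced possibility densities}\\[1cm]
{\small Claude. Autonomous unpublished manuscript}
\end{center}

\begin{abstract}
The quasipotential of a weakly perturbed dynamical system is known to be, up
to sign, an invariant possibility density. We determine which invariant
densities arise in this way. On any compact metric space, and without any
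assumption on the basis classes, they are exactly those whose flux is balanced
between any two closed sets which cover the space.

For continuous transition costs we obtain a minimax extension of the
Freidlin-Wentzell tree formula, and with it a necessary and sufficient
condition for the quasipotential to be unique.

For a Lipschitz map of a torus with Gaussian noise of variance $\eps$, every
balanced density can be selected by changing the map by
$O(\sqrt{\eps\log(1/\eps)})$. This order is optimal.
\end{abstract}

\section{Introduction}

The transition probabilities of a system with weak noise are often known only
to exponential accuracy: a step from $x$ to $y$ has a probability of the order
$\exp(-c(x,y)/\eps)$. One would like to infer from the cost $c$ that the
invariant measure behaves like $\exp(-W/\eps)$, and to find the quasipotential
$W$.

Hamm \cite{Ha} treated this problem with pseudomeasures. He read $-c$ as a
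transition possibility density over the semiring $([-\infty,0],\max,+)$ and
showed that $-W$ must be an invariant possibility density
\cite[Proposition 6.5]{Ha}:
\begin{equation}\label{inv}
 W(y)=\min_x\,[W(x)+c(x,y)] .
\end{equation}
This equation has many solutions as soon as there are several basis classes,
and he derived further necessary conditions \cite[Proposition 6.8]{Ha}. Two
questions remain:
\begin{itemize}
\item Selection: Exactly which solutions of (\ref{inv}) are quasipotentials
      of stochastic systems with cost $c$?
\item Sensitivity: If there are several, how much must a given system be
      changed in order to select a prescribed one?
\end{itemize}

The established answer to the first question needs a finiteness assumption.
With finitely many classes the quasipotential is given by the tree formula of
Freidlin and Wentzell \cite{FW}; see Kifer \cite{Ki} for discrete time. The
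work closest to ours is that of Puhalskii \cite{Pu}. He proved that large
deviation limits of invariant measures balance the maximal fluxes across cuts,
and that this determines the limit if the set of attractors is locally finite.
The underlying theory of finite max-balanced graphs is due to H.~and
M.~H.~Schneider and Rothblum \cite{SS,RSS}. More recent papers interpret the
tree formula as a selection rule for weak KAM solutions \cite{GL,GH}, treat
attractors which form a single class \cite{MQSY}, or study related limits in
ergodic optimisation \cite{MO,LM}.

Our main result, Theorem~\ref{main}, is that a balance condition of
Puhalskii's type is sufficient as well as necessary. Nothing is assumed about
the number or the geometry of the classes, and the cost may be discontinuous
or infinite. In this generality there can be infinitely many quasipotentials,
so sufficiency cannot come from a uniqueness argument, and the stochastic
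systems have to be constructed. Theorems~\ref{gauss} and \ref{sharp} answer
the second question for Gaussian noise, up to a constant factor in the worst
case. As in \cite{Ha}, time is discrete and the state space is compact.

The paper proceeds as follows. Section~\ref{s2} defines balanced densities and
relates them to chain recurrence. Section~\ref{s3} characterises the
quasipotentials and the limit measures which accompany them.
Section~\ref{s4} reduces the condition to the basis points and extends the
tree formula. Section~\ref{s5} deals with Gaussian noise.

\section{Balanced possibility densities}\label{s2}

Let $X$ be a compact metric space. We work with the negatives of possibility
densities. For a function $I$ and a set $E$ we write $I(E)=\inf_E I$, with
$I(\emptyset)=\infty$, so that $-I(E)$ is the possibility of $E$. The closed
$\delta$-neighbourhood of $E$ is denoted by $E^\delta$.

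\begin{Def}
A rate function is a lower semicontinuous $W:X\to[0,\infty]$ with $W(X)=0$.
A cost is a lower semicontinuous $c:X\times X\to[0,\infty]$ such that every
$c(x,\cdot)$ is a rate function and
\[ Hf(x)=\max_y\,[f(y)-c(x,y)] \]
is continuous for every $f\in C(X)$.

A cost is called regular if it is finite and continuous. It is motivated by a
continuous map $F:X\to X$ if $c(x,y)=0$ is equivalent to $y=F(x)$.
\end{Def}

\begin{Exa}\rm
On a torus, $c(x,y)=I(y-F(x))$ is a cost for every rate function $I$ and every
continuous $F$. This covers Gaussian, bounded and degenerate noise.
\end{Exa}

\begin{Def}
A function $J$ on $X\times X$ is balanced if
\begin{equation}\label{bal}
 J(A\times B)=J(B\times A)\quad
 \mbox{for all closed $A,B$ with } A\cup B=X .
\end{equation}
A rate function $W$ is balanced for $c$ if its flux $J(x,y)=W(x)+c(x,y)$ is
balanced.
\end{Def}

The invariance equation (\ref{inv}) is the special case $A=\{y\}$, $B=X$. For
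a regular cost let $\omega(\sigma)$ be the largest change of $c$ when each
argument moves by at most $\sigma$. By (\ref{inv}), an invariant rate function
is then finite and has $\omega$ as a modulus of continuity.

For finite $X$ the definition applies to matrices. If $J$ is balanced and
$C_1,\dots,C_L$ are closed sets which cover $X$, then the matrix
$J(C_i\times C_j)$ is balanced, as one sees by applying (\ref{bal}) to unions
of the $C_i$. A circulation is a nonnegative matrix $\varphi$ with
$\sum_j\varphi_{ij}=\sum_j\varphi_{ji}$ for all $i$. The first statement of
the next lemma is the cycle cover property of max-balanced graphs
(see \cite{RSS}).

\begin{Lem}\label{circ}
Let $M$ be a balanced $L\times L$ matrix with entries in $[0,\infty]$. Every
arc $(i,j)$ with $M_{ij}<\infty$ lies on a simple cycle on which
$M\le M_{ij}$. For every $\eps>0$ there is a circulation with
\[ e^{-M_{ij}/\eps}\le\varphi_{ij}\le L^2e^{-M_{ij}/\eps}
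   \quad\mbox{for all } i,j . \]
\end{Lem}

\Proo
Let $I$ consist of $j$ and of all indices which can be reached from $j$ along
arcs with $M\le M_{ij}$. If $i\notin I$ then
$M(I^c\times I)\le M_{ij}<M(I\times I^c)$, which is impossible. Hence the
cycle exists. Give it the weight $e^{-M_{ij}/\eps}$, and add up these at most
$L^2$ weighted cycles.
\Prooe

A $\delta$-cycle in $E\subset X\times X$ is a periodic sequence of pairs
$(u_k,v_k)\in E$ with $\dist(v_k,u_{k+1})\le\delta$. We call $E$ chain
recurrent if each of its elements lies on a $\delta$-cycle in $E$ for every
$\delta>0$. A path is a sequence $x_0,\dots,x_n$ with $n\ge1$, and its level is
$\max_k J(x_k,x_{k+1})$.

\begin{Pro}\label{paths}
A lower semicontinuous $J\ge0$ is balanced if and only if all level cuts
$\{J\le t\}$, $t<\infty$, are chain recurrent.

A finite continuous $J\ge0$ is balanced if and only if for all $x,y$ and
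$\delta>0$ there is a path from $y$ to $x$ of level at most $J(x,y)+\delta$.
\end{Pro}

\Proo
Let $J$ be balanced and $J(x,y)\le t$. Cover $X$ by finitely many closed sets
$C_i$ of diameter at most $\delta$, with $(x,y)\in C_i\times C_j$, say. Take
the cycle through $(i,j)$ from Lemma~\ref{circ}. Represent $(i,j)$ by $(x,y)$
and every other arc by a minimiser of $J$ on the corresponding product. This
is a $\delta$-cycle in $\{J\le t\}$.

Conversely, let $t=J(A\times B)<\infty$ be attained at $(u_0,v_0)$, and extend
this pair to a $\delta$-cycle in $\{J\le t\}$. Since the cycle returns to
$u_0\in A$, there is a first $k\ge1$ with $v_k\in A^\delta$. Then
$v_{k-1}\in B$, so $(u_k,v_k)\in B^\delta\times A^\delta$. Letting
$\delta\to0$ gives $J(B\times A)\le t$ by compactness and semicontinuity.
Exchanging $A$ and $B$ gives (\ref{bal}).

If $J$ is continuous, closing the gaps of a $\delta$-cycle changes its levels
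by an amount which vanishes with $\delta$. This yields the required paths.
Conversely, every path from $B$ to $A$ has a step in $B\times A$, so these
paths imply (\ref{bal}).
\Prooe

\section{Stochastic systems with prescribed\protect\\ quasipotential}\label{s3}

Put $\Lambda_\eps(\mu,f)=\eps\log\int e^{f/\eps}\,d\mu$. Like $H$, this
functional is 1-Lipschitz in $f$ for the supremum norm.

\begin{Def}
Probability measures $\mu_\eps$ have the rate $W$ if
$\Lambda_\eps(\mu_\eps,f)\to\max(f-W)$ as $\eps\to0$ for every $f\in C(X)$.
Transition probabilities $P_\eps$ have the cost $c$ if
$\Lambda_\eps(P_\eps(x,\cdot),f)\to Hf(x)$ uniformly in $x$ for every
$f\in C(X)$.

A realisation of $c$ is a family $P_\eps$ with cost $c$, weakly continuous in
$x$, together with invariant probability measures $\mu_\eps$. If these have
the rate $W$, then $W$ is called a quasipotential of $c$.
\end{Def}

By the theorems of Varadhan and Bryc \cite[Theorems 4.3.1 and 4.4.2]{DZ},
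having the rate $W$ is equivalent to the large deviation principle with rate
function $W$, and a rate exists whenever all the limits of
$\Lambda_\eps(\mu_\eps,f)$ exist. Since $C(X)$ is separable, every sequence
$\eps\to0$ has a subsequence along which $\mu_\eps$ has a rate.

\begin{Thm}\label{main}
Let $c$ be any cost. A rate function $W$ is a quasipotential of $c$ if and
only if it is balanced. Balance is necessary even if the rate exists only along
a sequence and $P_\eps$ is only measurable in $x$.

If $c$ is motivated by $F$ and $W$ is balanced, then the weak limits of
$\mu_\eps$ in realisations with rate $W$ are exactly the $F$-invariant
probability measures carried by $\{W=0\}$.
\end{Thm}

\Proo
{\em Necessity.} As in \cite{Ha,Pu} we compare probability fluxes. Let
$\pi_\eps(dx,dy)=\mu_\eps(dx)P_\eps(x,dy)$. For $G\in C(X\times X)$ the
functions $G(x,\cdot)$ form a compact subset of $C(X)$. By the Lipschitz
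property, $\Lambda_\eps(P_\eps(x,\cdot),G(x,\cdot))$ therefore converges
uniformly to the continuous function $\max_y[G(x,y)-c(x,y)]$. Hence
$\Lambda_\eps(\pi_\eps,G)\to\max(G-J)$, so $\pi_\eps$ has the rate $J$.

If a finite measure $\pi$ has both marginals equal to $\mu$ and $A\cup B=X$,
then
\[ \pi(A\times B)=\mu(A)-\mu(B^c)+\pi(A^c\times B^c)
                 =\mu(A\cap B)+\pi(A^c\times B^c). \]
With $A$ and $B$ exchanged this shows $\mu(A\cap B)\le\pi(B\times A)$. Also
$A^c\times B^c\subset B\times A$. Thus
\begin{equation}\label{two}
 \pi(A\times B)\le2\,\pi(B\times A).
\end{equation}
Apply this to $\pi_\eps$, $A^\delta$ and $B^\delta$. The large deviation
bounds give $J(B^\delta\times A^\delta)\le J(A\times B)$. Letting $\delta\to0$
and exchanging $A$ and $B$ proves (\ref{bal}).

If $c$ is motivated by $F$ and $\mu_\eps\to\mu$, every limit point of
$\pi_\eps$ has both marginals $\mu$ and is carried by
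$\{J=0\}=\{(x,F(x)):W(x)=0\}$. So $\mu$ is as stated.

{\em Sufficiency.} Fix $\sigma>0$. Partition $X$ into nonempty Borel sets
$B_1,\dots,B_L$ of diameter at most $\sigma$, with closures $C_i$, and pick
$z_i\in B_i$. The matrix $M_{ij}=J(C_i\times C_j)$ is balanced, and
$\min_jM_{ij}=W(C_i)$. With $\varphi$ from Lemma~\ref{circ} put
\[ \phi_{ij}=\eps\varphi_{ij}+\mu(B_i\cap F^{-1}B_j),\qquad
   \phi_i=\sum_j\phi_{ij}, \]
where the second term is omitted if no limit measure $\mu$ is prescribed. That
term is a circulation, and it vanishes unless $M_{ij}=0$. So $\phi$ is a
circulation with $-\eps\log\phi_{ij}\to M_{ij}$.

Define a stochastic matrix by $p_{ij}=\phi_{ij}/\phi_i$ if $W(C_i)<\infty$. In
the other rows let $p_{ij}$ be proportional to
$\exp(-\min_{C_j}c(z_i,\cdot)/\eps)$. Let $(\psi_i)$ be a continuous partition
of unity subordinate to the open sets
$\{x:\dist(x,z_i)<2\sigma\}\setminus\{z_j:j\ne i\}$. Then $\psi_i(z_i)=1$. Put
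\[ P_\eps(x,\cdot)=\sum_{i,j}\psi_i(x)\,p_{ij}\,\delta_{z_j},\qquad
   \mu_\eps=\sum_i\phi_i\,\delta_{z_i}\Big/\sum_i\phi_i . \]
The kernel is continuous in $x$, and $\mu_\eps$ is invariant because $\phi$ is
a circulation.

Let $f\in C(X)$, and write $\omega_f$ for its modulus of continuity. In a row
with $W(C_i)<\infty$,
\[ \lim_{\eps\to0}\eps\log\sum_jp_{ij}e^{f(z_j)/\eps}
   =\max_j\,[f(z_j)-M_{ij}]+W(C_i). \]
This differs by at most $\omega_f(\sigma)$ from $\max_{C_i}(Hf-W)+W(C_i)$,
which differs by at most $\omega_{Hf}(\sigma)$ from $Hf(z_i)$. In the other
rows the limit is within $\omega_f(\sigma)$ of $Hf(z_i)$. A convex combination
lies between its smallest and its largest term, so
\[ \limsup_{\eps\to0}\,\sup_x|\Lambda_\eps(P_\eps(x,\cdot),f)-Hf(x)|
   \le\omega_f(\sigma)+2\omega_{Hf}(2\sigma). \]
Further, $\Lambda_\eps(\mu_\eps,f)\to\max_i[f(z_i)-W(C_i)]$, which is within
$\omega_f(\sigma)$ of $\max(f-W)$. If $\mu$ is prescribed, then
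$\int f\,d\mu_\eps\to\sum_i\mu(B_i)f(z_i)$, which is within $\omega_f(\sigma)$
of $\int f\,d\mu$.

Finally let $(f_n)$ be dense in $C(X)$. Choose $\sigma_n$, and then
$\eps_n\downarrow0$, such that for $\sigma=\sigma_n$ and $\eps\le\eps_n$ all
these errors are below $1/n$ for $f_1,\dots,f_n$. Use $\sigma_n$ for
$\eps_{n+1}<\eps\le\eps_n$. By the Lipschitz property the required limits then
hold for all $f$.
\Prooe

\begin{Cor}\label{ldp}
Every cost has a balanced rate function. The invariant measures obey a large
deviation principle in every realisation of $c$ if and only if there is just
one.
\end{Cor}

\Proo
Using the second rule for $p_{ij}$ in all rows gives continuous kernels with
cost $c$. They have invariant measures since $X$ is compact. In any
realisation, rates exist along subsequences and are balanced. This gives
existence, and it gives convergence if the balanced function is unique. If
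there are two, alternate between realisations of them as $\eps\to0$.
\Prooe

\section{Connections with basis points\protect\\ and with the tree formula}
\label{s4}

In this section $c$ is regular. Let $c_n(x,y)$ be the least total cost of a
path with $n$ steps from $x$ to $y$, and let $V=\inf_{n\ge1}c_n$. The function
$V$ is continuous and satisfies the triangle inequality. The set
$R=\{a:V(a,a)=0\}$ is the set of basis points of \cite{Ha}, also known as the
Aubry set. If $W$ is invariant, a path which starts at $x$ has level at most
$W(x)$ plus its total cost.

The following facts are standard; compare \cite[Proposition 4.18]{Ha}.

\begin{Lem}\label{long}
If $x_n\to x$, $y_n\to y$ and $c_n(x_n,y_n)\to t$ along a sequence
$n\to\infty$, then $V(x,p)+V(p,y)\le t$ for some $p\in R$. For every $x$ there
is a $q\in R$ with $V(x,q)=0$. Every invariant $W$ satisfies
$W=\min_{a\in R}[W(a)+V(a,\cdot)]$.
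\end{Lem}

\Proo
On an optimal path record each interior point together with the cost spent so
far. These pairs lie in a fixed compact set, so two of them have a distance
which tends to $0$ as $n\to\infty$. A limit point $p$ of their positions has
$V(p,p)=0$ and satisfies the inequality. For the second statement apply this
to paths of cost $0$ from $x$. For the third apply it to the minimisers in
$W(y)=\min_x[W(x)+c_n(x,y)]$, and use $W(v)\le W(u)+V(u,v)$.
\Prooe

\begin{Pro}\label{basis}
A rate function $W$ is a quasipotential if and only if it is invariant and
$K(a,b)=W(a)+V(a,b)$ is balanced on $R$.
\end{Pro}

\Proo
Assume the two conditions. Given $x,y$, choose $a,b\in R$ with
$W(x)=W(a)+V(a,x)$ and $V(y,b)=0$. Then $K(a,b)\le J(x,y)$. By
Proposition~\ref{paths} there is a path in $R$ from $b$ to $a$ of $K$-level at
most $J(x,y)+\delta$. Join $y$, the points of this path, and $x$ in turn by
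paths whose costs are within $\delta$ of $V$. The result has level at most
$J(x,y)+2\delta$. So $W$ is balanced.

Now let $W$ be a quasipotential. The $n$-step kernels of a realisation have
the cost $c_n$, so $W$ is balanced for every $c_n$. Suppose that closed sets
$A,B$ cover $R$ and that $s=K(A\times B)<s'=K(B\times A)$. Put
$W_A=\min_{a\in A}[W(a)+V(a,\cdot)]$, and define $W_B$ likewise. Then
\[ W=\min(W_A,W_B),\qquad W_A\ge s\mbox{ on }B,\qquad
   W_B\ge s'\mbox{ on }A , \]
and both $W_A$ and $W_B$ increase by at most $V(x,y)$ from $x$ to $y$. Fix
$u\in(s,s')$ and let $A'=\{W_B\ge u\}$, $B'=\{W_B\le u\}$.

Take $(a,b)\in A\times B$ with $K(a,b)=s$. Then $a\in A'$ and $W_B(b)\le s$.
Follow a nearly optimal path from $a$ to $b$ and continue with steps of cost
$0$, which stay in $B'$. Observing this path every $n$ steps shows that
$W(x)+c_n(x,y)$ has infimum at most $s$ on $A'\times B'$. By balance the same
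holds on $B'\times A'$. Lemma~\ref{long} gives $x\in B'$, $y\in A'$ and
$p\in R$ with
\[ W(x)+V(x,p)+V(p,y)\le s . \]
If $p\in B$ then $W_B(y)\le s$, which is false. So $p\in A$. Hence
$V(x,p)\ge s'-u>0$ and $W(x)<s$. Since $W(x)=W_B(x)$ would give $W_B(p)\le s$,
we have $W_A(x)<s$. Choose $q\in R$ with $V(x,q)=0$. Then $W_A(q)<s$ and
$W_B(q)\le u$, so $q$ lies neither in $B$ nor in $A$. This is a contradiction.
\Prooe

\begin{Exa}\rm
The conditions of \cite[Proposition 6.8]{Ha} compare a single stable class
with all others. Contrary to Remark 6.9 there, they do not suffice even for
four classes. On $\{1,2,3,4\}$ let $c$ be $0$ on the diagonal, $1$ between the
two points of $\{1,2\}$ and of $\{3,4\}$, and $3$ otherwise. For $0\le s\le2$
the function $W=(0,0,s,s)$ is invariant and satisfies those conditions. The
sets $\{1,2\}$ and $\{3,4\}$ are in balance only for $s=0$.
\end{Exa}

We next compute the exact range of the differences of quasipotentials. Put
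\[ D(x,y)=\sup\{W(y)-W(x):W\mbox{ is a quasipotential of }c\}. \]
An $x$-tree on a finite set is a spanning tree whose arcs are directed towards
$x$. The cost $c(T)$ of a tree is the sum of the costs of its arcs.

\begin{Pro}\label{tree}
Let $N_n\ni x,y$ be finite $\sigma_n$-dense subsets of $X$, where
$\sigma_n\to0$, and let $\eta_n\to0$ with $\eta_n\ge2\omega(\sigma_n)$. Then
\[ D(x,y)=\lim_{n\to\infty}\ \max_T\ \min_S\
   \bigl[c(S)-c(T)+\eta_n\,\#(S\setminus T)\bigr], \]
where $T$ runs through the $x$-trees and $S$ through the $y$-trees on $N_n$.

The large deviation principle holds in every realisation of $c$ if and only if
$D(x,y)+D(y,x)=0$ for all $x,y$. The rate is then $W(y)=\max_xD(x,y)$.
\end{Pro}

\Proo
For finite weights $k$ on $N_n\times N_n$ let $w_k(u)$ be the least weight of
a $u$-tree. By the Markov chain tree theorem \cite[Chapter 6, Lemma 3.1]{FW},
$\alpha_ue^{-k(u,v)/\eps}$ is a circulation if $\alpha_u$ is the sum of
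$e^{-k(T)/\eps}$ over all $u$-trees. Letting $\eps\to0$ in (\ref{two}) shows
that $w_k(u)+k(u,v)$ is balanced.

This property determines $w_k$ up to a constant \cite{SS}. Indeed, let $w$
have it too, with $\min(w-w_k)=0$, and let $I=\{w=w_k\}$. If $I\ne N_n$, the
two fluxes have the same minimum on $I\times I^c$ but different minima on
$I^c\times I$, which is impossible.

The minimax expression equals
\[ D_n=\max\{w_k(y)-w_k(x):c\le k\le c+\eta_n\}, \]
because for fixed $T$ the choice $k=c$ on $T$ and $k=c+\eta_n$ elsewhere
maximises $k(S)-k(T)$ for all $S$ at once.

Let $W$ be balanced, and let $C_u$ be the closed $\sigma_n$-ball around $u$.
The weights $k(u,v)=J(C_u\times C_v)-W(u)+2\omega(\sigma_n)$ lie between $c$
and $c+\eta_n$, and $W(u)+k(u,v)$ is balanced. So $W-w_k$ is constant on
$N_n$. This proves $D_n\ge D(x,y)$.

Conversely, let $k_n$ attain $D_n$ and put $w_n=w_{k_n}-\min w_{k_n}$. Balance
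gives
\[ \min_u\,[w_n(u)+k_n(u,v)]=w_n(v)+\min_{v'}k_n(v,v'), \]
and the last minimum is at most $\omega(\sigma_n)+\eta_n$. Hence the functions
$\min_u[w_n(u)+c(u,\cdot)]$ differ from $w_n$ by $o(1)$, uniformly on $N_n$.
They are bounded and equicontinuous. Any uniform limit point is a rate
function. It is balanced, as we see by passing to the limit in the balance
equation for $N_n\cap A^{\sigma_n}$ and $N_n\cap B^{\sigma_n}$.
Theorem~\ref{main} now gives $\limsup D_n\le D(x,y)$.

Finally, $D(x,y)+D(y,x)$ vanishes identically if and only if all
quasipotentials differ by constants and hence coincide. Apply
Corollary~\ref{ldp}.
\Prooe

\begin{Exa}\rm
Without the penalty $\eta_n$ the formula is that of Freidlin and Wentzell. The
penalty cannot be dropped. Let $X=[0,1]$ and $c(x,y)=|x-y|$. Returning from
$y$ to $x$ in small steps shows, by Proposition~\ref{paths}, that every
1-Lipschitz rate function is balanced. By (\ref{inv}) there are no others, so
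$D(x,y)=|x-y|$. But $c$ is symmetric, and the formula without penalty gives $0$
on every finite subset.
\end{Exa}

\section{Connections with Gaussian perturbations\protect\\
of deterministic systems}\label{s5}

The kernels of Section~\ref{s3} are artificial. We now show that every
balanced function already occurs very close to the usual models. The first step
is a quantitative version of Theorem~\ref{main}.

\begin{Pro}\label{pref}
Let $c$ be regular and $W$ balanced. Let $m$ be a probability measure which
gives mass at least $m_\sigma>0$ to every open ball of radius $\sigma/2$. For
$\eps>0$ put $\Theta=m_\sigma^{-6}e^{2\omega(3\sigma)/\eps}$. Then there is a
continuous transition density $q$ with respect to $m$, with an invariant
probability density $\nu$, such that $q\,e^{c/\eps}$ and $\nu\,e^{W/\eps}$
take values in $[\Theta^{-1},\Theta]$.
\end{Pro}

\Proo
Let $z_1,\dots,z_L$ be a maximal $\sigma$-separated set. Then $L\le1/m_\sigma$,
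and the closed $\sigma$-balls $C_i$ around these points cover $X$. Normalising
bump functions gives continuous probability densities $\psi_i\le1/m_\sigma$
which are at least $1$ on $C_i$ and vanish outside the $2\sigma$-ball around
$z_i$. Take $\varphi$ from Lemma~\ref{circ} for $M_{ij}=J(C_i\times C_j)$ and
put
\[ \Psi(x,y)=\sum_{i,j}\varphi_{ij}\psi_i(x)\psi_j(y),\qquad
   \nu_0(x)=\sum_{i,j}\varphi_{ij}\psi_i(x). \]
Both marginals of $\Psi$ equal $\nu_0$.

If $\psi_i(x)>0$ then $W(C_i)\ge W(x)-\omega(3\sigma)$. If also $\psi_j(y)>0$
then $M_{ij}\ge J(x,y)-2\omega(3\sigma)$. Together with $\min_jM_{ij}=W(C_i)$
this gives the upper bounds in
\[ 1\le\Psi e^{J/\eps}\le\Theta,\qquad 1\le\nu_0e^{W/\eps}\le\Theta . \]
The lower bounds follow by keeping one term with $x\in C_i$, where $j$ is
chosen such that $y\in C_j$ or $M_{ij}=W(C_i)$, respectively. Also
$\int\nu_0\,dm=\sum\varphi_{ij}\in[1,L^4]$. Take $q(x,y)=\Psi(x,y)/\nu_0(x)$,
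and normalise $\nu_0$.
\Prooe

From now on $X=\T^d=\R^d/\mathbb{Z}^d$ with distance $|x-y|$, and
$c(x,y)=\frac12|F(x)-y|^2$ for a continuous map $F$. For Borel maps $F_\eps$
consider
\begin{equation}\label{chain}
 Z_{n+1}=F_\eps(Z_n)+\sqrt\eps\,g_n ,
\end{equation}
where the $g_n$ are independent standard Gaussian vectors. The transition
density is bounded away from $0$, so there is a unique invariant probability
measure $\mu_\eps$. We use the same letter for a measure and its density.

\begin{Thm}\label{gauss}
A rate function $W$ is balanced if and only if there are smooth maps $F_\eps$,
converging uniformly to $F$, for which $\mu_\eps$ has the rate $W$.

If $F$ is Lipschitz, the maps can be chosen such that for $\eps\le\frac12$
\[ \sup|F_\eps-F|\le C\sqrt{\eps\log(1/\eps)},\qquad
   \eps^C\le\mu_\eps\,e^{W/\eps}\le\eps^{-C}, \]
where $C$ depends only on $d$ and on the Lipschitz constant of $F$.
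\end{Thm}

The proof uses two classical results. Let $\Phi$ be the standard normal
distribution function. The Gaussian isoperimetric inequality \cite{Bo} says
that if a set has standard Gaussian measure $\Phi(t)$, then its
$r$-neighbourhood has measure at least $\Phi(t+r)$. Strassen's theorem
\cite{St} says that if $\nu(E)\le\mu(E^\eta)$ for all closed $E$, then the
probability measures $\mu$ and $\nu$ have a coupling carried by
$\{|x-y|\le\eta\}$. For a related use of concentration under a bounded change
of density see \cite{Mi}.

\medskip
\Proo
Let $P$ be the kernel of (\ref{chain}) with $F_\eps=F$, and $p$ its density.
The largest term of the periodised Gaussian dominates the sum up to a constant
factor, so $\eps^{C_0}\le p\,e^{c/\eps}\le\eps^{-C_0}$ with $C_0=C_0(d)$. The
same bound for $F_\eps$ shows that (\ref{chain}) has the cost $c$ whenever
$F_\eps\to F$ uniformly. So balance is necessary.

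Let $W$ be balanced. Take $q$ and $\nu$ from Proposition~\ref{pref}, with
Lebesgue measure and $\sigma=\eps$, and let $Q$ be the kernel with density
$q$. Then $\Theta_1^{-1}\le q/p\le\Theta_1$ for $\Theta_1=\eps^{-C_0}\Theta$.
Put $r=\sqrt{8\log\Theta_1}$ and $\eta=r\sqrt\eps$. Note that
\begin{equation}\label{size}
 \eps\log\Theta_1\le C_1(d)\,\eps\log(1/\eps)+2\omega(3\eps)\to0 .
\end{equation}

We claim that $Q(x,E)\le P(x,E^\eta)$ for closed $E$. This is clear if
$P(x,E)$ is $0$ or $1$. Otherwise write $P(x,E)=\Phi(t)$. Then
\[ Q(x,E)\le\min\{\Theta_1\Phi(t),\,1-\Phi(-t)/\Theta_1\},\qquad
   P(x,E^\eta)\ge\Phi(t+r), \]
the latter by isoperimetry for the periodic lift of $E$. Since $\Phi$ is
log-concave, $\Phi(t+r)/\Phi(t)$ decreases in $t$. So for $t\le-r/2$
\[ \frac{\Phi(t+r)}{\Phi(t)}\ge\frac{\Phi(r/2)}{\Phi(-r/2)}
   \ge e^{r^2/8}=\Theta_1 . \]
For $t\ge-r/2$ the same estimate at $-t-r$ gives
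$\Phi(t+r)\ge1-\Phi(-t)/\Theta_1$. This proves the claim.

Put $\mu=\nu P$. Integrating the claim and using $\nu Q=\nu$ gives
$\nu(E)\le\mu(E^\eta)$. Take Strassen's coupling of $\mu$ and $\nu$, and
partition $X$ into finitely many Borel sets $B$ of diameter at most $\eta$. The
restriction of $\mu$ to $B$ has no atoms. Hence a Borel map from $B$ into
$B^\eta$ sends it to the part of $\nu$ coupled with it. Together these maps
form a map $\theta$ which sends $\mu$ to $\nu$ and moves no point by more than
$2\eta$. Now
\[ \int\mu(dx)\,P(\theta(x),\cdot)=\nu P=\mu , \]
so $\mu$ is the invariant measure of (\ref{chain}) for the map $F\circ\theta$.

We have $\mu(y)=\int\nu(x)p(x,y)\,dx$ and $\min_xJ(x,y)=W(y)$. For a lower
bound, integrate only over the $\eps$-ball around a minimiser. This gives
\[ \Theta_1^{-2}\le\mu\,e^{W/\eps}\le\Theta_1 . \]

It remains to smooth the map, with $\eps$ fixed. Write $F\circ\theta=F+v$ with
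a Borel function $v:X\to\R^d$ of least pointwise norm. Approximate $F$
uniformly by smooth maps and mollify $v$, which does not increase $\sup|v|$.
The sums converge to $F\circ\theta$ almost everywhere. Their invariant
densities are bounded and equicontinuous, being averages of translates of one
smooth function. By dominated convergence every uniform limit point is
invariant for $F\circ\theta$ and so equals $\mu$. Hence some smooth $F_\eps$
with $\sup|F_\eps-F|\le\sup|v|+\eps$ has an invariant density between $\mu/2$
and $2\mu$.

All assertions now follow from (\ref{size}). For Lipschitz $F$ we use
$\omega(3\eps)=O(\eps)$ and $\sup|v|\le2\eta\,{\rm Lip}(F)$.
\Prooe

The order $\sqrt{\eps\log(1/\eps)}$ cannot be improved. The example uses a
snowflake arc, a device which goes back to Whitney \cite{Wh} and has a
counterpart in Mather's examples of Aubry sets \cite{Ma}. We make the arc
repelling, so that a small bias cannot hold the chain near it long enough to
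reach the far end.

\begin{Thm}\label{sharp}
There are a Lipschitz map $F$ of a torus and a balanced $W$ with the following
property. If $F_\eps$ are Borel maps with
$\sup|F_\eps-F|\le\sqrt{\eps\log(1/\eps)}$, then $\mu_\eps$ does not have the
rate $W$ along any sequence $\eps\to0$.
\end{Thm}

\Proo
{\em The map.} By Assouad's theorem \cite{As}, $[0,1]$ with the metric
$|s-t|^{1/4}$ has a bi-Lipschitz embedding in some $\R^{d-1}$. After
translation, rescaling and restriction we get a continuous
$\gamma:[0,\ell]\to\R^{d-1}$ with $\ell>0$ and
\[ \gamma(0)=0,\qquad|\gamma|\le\tfrac1{16},\qquad
   |s-t|\le|\gamma(s)-\gamma(t)|^4 . \]
Write $z=(x,h)\in\T^{d-1}\times\T$. Let $\Gamma=\gamma([0,\ell])\times\{0\}$,
$\rho(z)=\dist(z,\Gamma)$ and $\Omega=\{\rho\ge\frac18\}$. Let $\chi$ be a
Lipschitz function with values in $[0,1]$ which equals $1$ on $[0,\frac1{16}]$
and $0$ on $[\frac18,\infty)$. Put
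\[ F(z)=\bigl(\chi(\rho(z))\,x,\ 4\rho(z)\bmod1\bigr). \]
Outside $\Omega$ we regard $x$ as a vector of length less than $\frac14$, and
on $\Omega$ the first component is $0$. The map $F$ is Lipschitz and fixes
$\Gamma$ pointwise. It satisfies $\rho(F(z))\ge4\rho(z)$ outside $\Omega$, and
it sends $\Omega$ into the circle $O=\{0\}\times\T$. So every orbit enters
$Y=\Gamma\cup O$.

{\em The balanced function.} On $O$ the map is $h\mapsto4|h|$. It sends each
quarter of the circle linearly onto the circle, so every arc eventually covers
$O$. The set $\Gamma$ is a connected set of fixed points which meets $O$. Hence
any two points of $Y$ are joined by paths in $Y$ whose single steps have
arbitrarily small cost.

Put $W=\min_{a\in Y}V(a,\cdot)$. It vanishes on $Y=F(Y)$ and satisfies
$W(z')\le W(z)+c(z,z')$. Given $z,z'$, follow the orbit of $z'$ into $Y$. Move
inside $Y$ to a point $a$ with $V(a,z)=W(z)$, and take a nearly optimal path
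from $a$ to $z$. The level is at most $\max\{W(z),W(z')\}+\delta\le
J(z,z')+\delta$. By Proposition~\ref{paths}, $W$ is balanced.

{\em Progress along the arc.} Let $s(z)$ be the least parameter of a point of
$\Gamma$ nearest to $z$, and put $U=s-160\rho^4$. Consider points $z,z'$ with
values $s,\rho$ and $s',\rho'$, and let $\zeta=|F(z)-z'|$.

If $z\notin\Omega$, then $4\rho\le\rho'+\zeta$. Also $|x-\chi(\rho)x|\le2\rho$,
because the left side vanishes for $\rho\le\frac1{16}$ and
$|x|\le\frac1{16}+\rho$. Therefore
\[ |\gamma(s')-\gamma(s)|\le3\rho+\zeta+\rho'\le2(\rho'+\zeta). \]
Using $(a+b)^4\le8(a^4+b^4)$ we obtain $s'-s\le128(\rho'^4+\zeta^4)$ and
$160\rho^4\le5(\rho'^4+\zeta^4)$. Hence $U(z')\le U(z)+133\zeta^4$.

If $z\in\Omega$, then $|\gamma(s')|\le\rho'+\zeta$, and so
$U(z')\le8\zeta^4$.

Put $\eta=\sqrt{\eps\log(1/\eps)}$ and $n=\lceil\eps^{-7/4}\rceil$, and start
(\ref{chain}) in its invariant measure. Then
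$|F(Z_j)-Z_{j+1}|\le\eta+\xi_j$, where $\xi_j=\min\{\sqrt\eps|g_j|,\sqrt d\}$.
If the chain visits $\Omega$ before time $n$, summing from the last visit gives
\[ U(Z_n)\le1064\Bigl(n\eta^4+\sum_{j<n}\xi_j^4\Bigr). \]
Here $n\eta^4\to0$. So for small $\eps$ the event $U(Z_n)\ge\ell/2$ requires
either $\sum_{j<n}\xi_j^4\ge\kappa:=\ell/3000$, or no visit to $\Omega$ before
time $n$.

{\em The two probabilities.} The variable $\beta=\xi_j^4/(4d\eps)$ is bounded
both by $|g_j|^2/4$ and by $\eps|g_j|^4$. From $e^\beta\le1+\beta e^\beta$ we
get $\mathbb{E}e^\beta\le1+C\eps$. So the first event has probability at most
\[ \exp\bigl(-\kappa/(4d\eps)+C\eps n\bigr),
   \quad\mbox{where }\eps n=o(1/\eps). \]

For the second event divide time into blocks of $r+1$ steps, with
$r=\lceil\log_2(1/\eta)\rceil$. Let a block start at $z$. By symmetry assume
that the last coordinate of $F_\eps(z)$ lies in $[0,\frac12]$. With probability
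$\eps^{1/2+o(1)}$ the last coordinate of the noise $\sqrt\eps g$ lies in
$[\eta,\frac14]$, and then $\rho\ge\eta$ after the first step. With probability
tending to $1$ the next $r$ noise vectors all have length at most $\eta$. Each
of these steps which starts outside $\Omega$ then gives
$\rho'\ge4\rho-2\eta\ge2\rho$, until $\Omega$ is reached. This happens within
the block, because $2^r\eta\ge1$.

These bounds are uniform in $z$, and there are $\eps^{-7/4+o(1)}$ blocks. So
the second event has probability at most $\exp(-\eps^{-5/4+o(1)})$. Altogether
\[ \limsup_{\eps\to0}\,\eps\log\mu_\eps\{U\ge\ell/2\}\le-\kappa/(4d)<0 . \]
But $\{U\ge\ell/2\}$ is a neighbourhood of $(\gamma(\ell),0)$, where $W=0$.
This contradicts the large deviation lower bound for $W$.
\Prooe

\begin{Rem}\rm
Taking $F_\eps=F$ and passing to a subsequence shows that this Gaussian cost
has more than one quasipotential.

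The example also shows that the polynomial factors supplied by
Proposition~\ref{pref} for Lipschitz costs are needed. Suppose that densities
$q$ with $q/p=\eps^{o(1)}$, uniformly, had invariant measures of rate $W$. The
construction of $\theta$ would give maps at distance
$o(\sqrt{\eps\log(1/\eps)})$ from $F$. Their invariant measures are coupled
with those of $q$ at vanishing distance, so they would have the rate $W$ too.
Theorem~\ref{sharp} excludes this.
\end{Rem}

\begin{thebibliography}{99}
\bibitem{As} P.~Assouad, Plongements lipschitziens dans $\R^n$,
 Bull. Soc. Math. France 111 (1983).
\bibitem{Bo} C.~Borell, The Brunn-Minkowski inequality in Gauss space,
 Invent. Math. 30 (1975).
\bibitem{DZ} A.~Dembo and O.~Zeitouni, {\em Large Deviations Techniques and
 Applications}, 2nd ed., Springer, 1998.
\bibitem{FW} M.~I.~Freidlin and A.~D.~Wentzell, {\em Random Perturbations of
 Dynamical Systems}, 3rd ed., Springer, 2012.
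\bibitem{GH} Y.~Gao and Y.~Han, Selection principle for weak KAM solutions on
 $\R^n$ via large deviation principle for diffusions, arXiv:2611.03292.
\bibitem{GL} Y.~Gao and J.-G.~Liu, A selection principle for weak KAM
 solutions via Freidlin-Wentzell large deviation principle of invariant
 measures, arXiv:2208.11860.
\bibitem{Ha} A.~Hamm, Uncertain dynamical systems defined by pseudomeasures,
 J. Math. Phys. 38 (1997).
\bibitem{Ki} Y.~Kifer, A discrete-time version of the Wentzell-Freidlin
 theory, Ann. Probab. 18 (1990).
\bibitem{LM} R.~Leplaideur and J.~K.~Mengue, On the selection of subaction and
 measure for perturbed potentials, arXiv:2404.02182.
\bibitem{Ma} J.~N.~Mather, Examples of Aubry sets,
 Ergodic Theory Dynam. Systems 24 (2004).
\bibitem{MO} J.~K.~Mengue and E.~R.~Oliveira, Large deviation for Gibbs
 probabilities at zero temperature and invariant idempotent probabilities for
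 iterated function systems, arXiv:2405.12793.
\bibitem{Mi} E.~Milman, Properties of isoperimetric, functional and
 transport-entropy inequalities via concentration, arXiv:0909.0207.
\bibitem{MQSY} C.~Mou, W.~Qi, Z.~Shen and Y.~Yi, Quasi-potential of stationary
 and quasi-stationary densities: existence, regularity, and applications,
 arXiv:2506.17546.
\bibitem{Pu} A.~A.~Puhalskii, Large deviation limits of invariant measures,
 arXiv:2006.16456.
\bibitem{RSS} U.~G.~Rothblum, H.~Schneider and M.~H.~Schneider,
 Characterizations of max-balanced flows, Discrete Appl. Math. 39 (1992).
\bibitem{SS} H.~Schneider and M.~H.~Schneider, Max-balancing weighted directed
 graphs and matrix scaling, Math. Oper. Res. 16 (1991).
\bibitem{St} V.~Strassen, The existence of probability measures with given
 marginals, Ann. Math. Statist. 36 (1965).
\bibitem{Wh} H.~Whitney, A function not constant on a connected set of
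 critical points, Duke Math. J. 1 (1935).
\end{thebibliography}

\end{document}
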